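\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{notn}[theorem]{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Endo}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Prime spectra of connected quantized Weyl algebras]{Prime spectra of connected quantized Weyl algebras for all values of the parameter}
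\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fish and Jordan found the prime ideals of the linear and cyclic connected quantized Weyl algebras $L_n^q$ and $C_n^q$ when $q$ is not a root of unity. We remove the hypothesis on $q$, working over an algebraically closed field of any characteristic. When $q$ has finite order $\ell\geq2$ we determine the centres, the prime ideals and the inclusions between them, the Goldie quotient rings of the prime factors, and the number and dimensions of the simple modules with each central character. The algebra $L_n^q$ is Azumaya when $n$ is odd, and the Azumaya locus of $C_n^q$ is the smooth locus of its centre.

For every $q\neq1$, inverting one element turns $C_n^q$ into the tensor product of $U_{q^{1/2}}(sl_2)$ and a quantum cluster algebra of type $A_{n-3}$. This also sharpens the known result when $q$ is not a root of unity: the exceptional factors of Goldie rank $m$ are full $m\times m$ matrix rings over that quantum cluster algebra, and the lattice of all ideals of $C_n^q$ is that of $U_{q^{1/2}}(sl_2)$.
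\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the prime ideals of a class of iterated skew polynomial rings introduced by Fish and Jordan \cite{FJ}. A \emph{connected quantized Weyl algebra} over an algebraically closed field $\K$ has generators $x_1,\dots,x_n$, $n\geq2$, whose standard monomials form a basis, and relations $x_ix_j=q_{ij}x_jx_i+r_{ij}$, with scalar coefficients, such that the pairs with $r_{ij}\neq0$ are the edges of a connected graph. By \cite[2.12, 2.16]{FJ}, all the $q_{ij}$ lie in a set $\{q,q^{-1}\}$ and, unless $q=\pm1$, the algebra is either the \emph{linear} algebra $L_n^q$ or, with $n$ odd, the \emph{cyclic} algebra $C_n^q$.

The prime spectra of these two algebras are given in \cite[Theorems 3.13 and 4.8]{FJ}, with the help of \cite{FJ2}, provided that $q$ is not a root of unity. Each algebra has a distinguished element, $z_n$ or $\Omega$, which accounts for most of the prime ideals. In addition $C_n^q$ has exceptional maximal ideals $M_{m,\pm1}$, $m\geq1$, whose factors have Goldie rank $m$. The method is to invert a sequence of elements $z_1,z_2,\dots$, which is harmless because no prime ideal contains the elements inverted. At a root of unity each $z_j$ has a central power and lies in many prime ideals, so this localization loses part of the spectrum.

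Most of the later work is for $n=3$, where a localization of $C_3^q$ is the quantized enveloping algebra of $sl_2$ in its equitable presentation \cite{ITW}. For a family of three-generator algebras that includes $L_3^q$ and $C_3^q$, Bavula \cite{Bav} has studied the ideals and simple modules away from roots of unity, and Bera, Mandal, Mukherjee and Nandy \cite{BMMN} have found the centre, PI degree and simple modules at roots of unity. Two general theories are also close to our subject. Muller, Nguyen, Trampel and Yakimov \cite{MNTY} use Poisson orders to describe Azumaya loci of quantum cluster algebras over $\C$ at roots of unity of odd order. As $L_n^q$ has a cluster structure \cite[6.3]{FJ}, our Azumaya statements for $L_n^q$ overlap with theirs in that setting. Karuo and Korinman \cite{KK}, also over $\C$ and for odd order, classify representations of reduced stated skein algebras by cutting off punctured bigons, each of which contributes an algebra resembling $U_q(sl_2)$. The pattern that they find at a puncture reappears in Corollary~\ref{Csimples}. Our arguments use neither theory, and apply to every $n$, every order, every characteristic and every prime ideal.

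Section 2 collects the formulae that we need. In Section 3 we show that, for all $q\neq1$,
\[C_n^q[z_{n-2}^{-1}]\simeq \A_{n-3}\otimes U_{q^{1/2}}(sl_2),\qquad \A_{n-3}\simeq L_{n-2}^q/(z_{n-2}-1)L_{n-2}^q.\]
This refines the description of a larger localization as an ambiskew polynomial ring in \cite[4.4]{FJ}. It explains the exceptional ideals: when $q$ is not a root of unity, $C_n^q/M_{m,\pm1}\simeq\Mat_m(\A_{n-3})$, and the whole lattice of ideals of $C_n^q$ is independent of $n$.

In Sections 4, 5 and 6, $q$ has finite order $\ell\geq 2$. The elements $X_i=x_i^\ell$ are then central. We compute the centres in Section 4 and go on to find every fibre of $L_n^q$ and $C_n^q$ over $\Spec\K[X_1,\dots,X_n]$. The spectra are given in Theorems~\ref{specL} and \ref{specC}. In the cyclic case the answer is governed by the matrix
\[G=\begin{pmatrix}X_1&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}X_n&-1\\1&0\end{pmatrix}.\]
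The centre is the hypersurface $T_\ell(\omega)=\tr G$, where $T_\ell$ is a Chebyshev polynomial and $\omega$ is a scalar multiple of $\Omega$. Exactly one prime ideal lies over each prime ideal of the centre, except on the singular locus. There $G=\pm I$ and there are exactly two, with PI degrees $m\ell^{(n-3)/2}$ and $(\ell-m)\ell^{(n-3)/2}$ for some $m$ with $0<m<\ell$.

Section 7 deals with arbitrary graphs when $q=\pm1$, where classical results suffice. With this, the prime spectrum of every connected quantized Weyl algebra is known. In Section 8 we show that the descriptions of the automorphism groups in \cite[Section 5]{FJ} remain true at roots of unity other than $\pm1$ when $n$ is even, but become false when $n$ is odd.

\section{The algebras $L_n^q$ and $C_n^q$}
The field $\K$ is algebraically closed, of any characteristic, and unadorned tensor products are over $\K$. Until Section 7, $q\in\K\setminus\{0,1\}$. We fix a square root $s$ of $q$, choosing it to have the same order as $q$ if that order is odd. We write $\ep_i=(-1)^{i-1}$ and $r=\lfloor n/2\rfloor$. Results in \cite{FJ} are numbered as in the arXiv version.

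\begin{notn}
The algebra $L_n=L_n^q$ has generators $x_1,\dots,x_n$ and relations
\[x_ix_j-q^{-\ep_i\ep_j}x_jx_i=\begin{cases}1-q&\text{if }j=i+1,\\0&\text{if }j>i+1.\end{cases}\]
We set $L_0=\K$. For odd $n\geq3$, the algebra $C_n=C_n^q$ is obtained by replacing the relation between $x_1$ and $x_n$ by $x_nx_1-qx_1x_n=1-q$. Both are iterated skew polynomial algebras in $x_1,\dots,x_n$, hence noetherian domains, and in both $x_1,\dots,x_j$ generate $L_j$ when $j<n$. The rule $x_i\mapsto x_{i+1}$, with subscripts modulo $n$, defines an automorphism $\theta$ of $C_n$. See \cite[Section 2]{FJ}.

We grade $L_j$ by giving $x_i$ the \emph{weight} $\ep_i$. Let $\sigma$ be the automorphism that multiplies elements of weight $d$ by $q^d$. Put
\[z_{-1}=0,\qquad z_0=1,\qquad z_j=z_{j-1}x_j-z_{j-2}\in L_j.\]
The weight of $z_j$ is $1$ if $j$ is odd and $0$ if $j$ is even.
\end{notn}

The following identities, which hold for every $q$, are \cite[3.5, 3.2, 4.3]{FJ}. For $a\in L_j$,
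\begin{equation}\label{normal}
z_ja=az_j\quad(j\text{ odd}),\qquad z_ja=\sigma^{-1}(a)z_j\quad(j\text{ even}),
\end{equation}
and, in $C_n$, for $1\leq j<n$,
\begin{align}
z_j&=x_1\theta(z_{j-1})-\theta^2(z_{j-2}),\label{alt}\\
z_{j-1}\theta(z_{j-1})&=q^{(j-1)/2}+qz_j\theta(z_{j-2})\quad(j\text{ odd}).\label{det}
\end{align}
By \cite[4.1]{FJ}, the element
\begin{equation}\label{Omega}
\Omega=z_{n-1}x_n-z_{n-2}-q\theta(z_{n-2})
\end{equation}
is central in $C_n$ and fixed by $\theta$. We normalize it by setting $\omega=s^{-r}\Omega$.

\begin{notn}
Let $B_j=L_j[z_j^{-1}]$. For odd $p$, let $\A_{p-1}$ be the subalgebra of elements of weight $0$ in $B_p$. As $z_p$ is a central unit of weight $1$,
\begin{equation}\label{BA}
B_p=\A_{p-1}\otimes\K[z_p^{\pm1}].
\end{equation}
The elements $x_iz_p^{-\ep_i}$, $1\leq i\leq p$, generate $\A_{p-1}$, and $x_i\mapsto x_iz_p^{-\ep_i}$ induces an isomorphism $L_p/(z_p-1)L_p\simeq\A_{p-1}$. In particular $\A_0=\K$. When $q$ is not a root of unity, $\A_{p-1}$ is the quantum cluster algebra of type $A_{p-1}$, by \cite[6.1]{FJ} and a rescaling of the generators.
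\end{notn}

The set of non-zero scalar multiples of powers of $z_j$ is stable under the automorphisms used to adjoin $x_{j+1},\dots,x_n$. By \cite[Lemma 1.4]{G} it is an Ore set in $L_n$ and, if $j<n$, in $C_n$, and the localization is an iterated skew polynomial ring over $B_j$ in $x_{j+1},\dots,x_n$.

As in the proof of \cite[3.10]{FJ}, we use the elements $t_j=z_{j-1}^{-1}z_j$ of the quotient division ring of $L_j$.

\begin{lemma}\label{t}
We have $t_ja=\sigma^{\ep_j}(a)t_j$ for $a\in L_{j-1}$. For $j\geq2$,
\[x_j=t_j+t_{j-1}^{-1},\qquad t_{j-1}t_j=qt_jt_{j-1},\qquad t_{j-1}x_j-qx_jt_{j-1}=1-q.\]
\end{lemma}
\begin{proof}
The first statement follows from \eqref{normal} for $j$ and $j-1$, and it extends to the quotient division ring of $L_{j-1}$. The formula for $x_j$ is the recurrence for $z_j$. The second formula holds because $t_{j-1}$ has weight $\ep_{j-1}=-\ep_j$, and the third follows from the other two.
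\end{proof}

\section{Exceptional factors of $C_n^q$}
In this section $n=2r+1\geq3$. Let $U$ be the algebra generated by $e$, $f$ and $k^{\pm1}$ subject to
\begin{equation}\label{U}
ke=qek,\qquad kf=q^{-1}fk,\qquad ef-fe=(1-q)(k-k^{-1}).
\end{equation}
As $s^2\neq1$, rescaling $f$ identifies $U$ with $U_s(sl_2)$.

\begin{theorem}\label{tensor}
There is an isomorphism $\A_{n-3}\otimes U\simeq C_n[z_{n-2}^{-1}]$ that is the inclusion on $\A_{n-3}$ and under which
\[k=-s^{1-r}z_{n-2},\qquad e=t_{n-1},\qquad f=-s^{1-r}\theta^{-1}(z_{n-1}).\]
Moreover
\begin{equation}\label{Casimir}
s\omega=k+qk^{-1}-ef=qk+k^{-1}-fe.
\end{equation}
\end{theorem}
\begin{proof}
Write $z=z_{n-2}$ and $B=B_{n-2}$. The elements $u=z^{-1}z_{n-3}$ and $v=\theta(z_{n-3})z^{-1}$ of $B$ have weight $-1$. Put
\[e=x_{n-1}-u=t_{n-1},\qquad w=x_n-v=\theta^{-1}(z_{n-1})z^{-1},\]
where the last equality comes from \eqref{alt}. By \eqref{normal}, $z_{n-1}x_{i+1}=q^{\ep_i}x_{i+1}z_{n-1}$ for $1\leq i\leq n-2$. Applying $\theta^{-1}$ to this, and using Lemma~\ref{t} for $e$, we obtain
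\begin{equation}\label{ew}
eb=\sigma^{-1}(b)e,\qquad wb=\sigma(b)w\qquad(b\in B).
\end{equation}
Thus $e$ and $w$ commute with $\A_{n-3}$, and $ev=qve$ and $uw=qwu$.

By \eqref{det}, $uv=q^{r-1}z^{-2}+q\theta(z_{n-4})z^{-1}$. As $z$ is central in $B$, we have $vu=z_{n-3}^{-1}(uv)z_{n-3}$. If $n>3$ then $\theta(z_{n-4})$ is an element of $L_{n-3}$ of weight $-1$, and if $n=3$ it is $0$. So \eqref{normal} gives
\begin{equation}\label{vu}
vu=q^{r-1}z^{-2}+\theta(z_{n-4})z^{-1}.
\end{equation}
Now substitute $x_{n-1}=e+u$ and $x_n=w+v$ in $x_{n-1}x_n-qx_nx_{n-1}=1-q$. The mixed terms cancel, leaving
\[ew-qwe=1-q-(uv-qvu)=(1-q)(1-k^{-2}),\]
where $k=-s^{1-r}z$. With $f=wk$, the first two relations in \eqref{U} follow from \eqref{ew}, and $ef-fe=(ew-qwe)k$ gives the third. Hence there is a homomorphism $\A_{n-3}\otimes U\rightarrow C_n[z^{-1}]$ as described.

The monomials $x_{n-1}^ix_n^j$ are a left $B$-basis of $C_n[z^{-1}]$. Each $e^if^j$ is a unit of $B$ times $x_{n-1}^ix_n^j$, plus terms of lower total degree in $x_{n-1}$ and $x_n$. By \eqref{BA}, the elements $k^he^if^j$, with $h\in\Z$ and $i,j\geq0$, are therefore a left $\A_{n-3}$-basis. The same monomials span $U$, so the homomorphism is bijective.

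Finally, $z_{n-1}=ze$ and $\theta(z_{n-2})=vz(e+u)-\theta(z_{n-4})$. As $zev=qvze$, \eqref{Omega} and \eqref{vu} give
\[\Omega=zew-z-q\bigl(vuz-\theta(z_{n-4})\bigr)=ewz-z-q^rz^{-1}=s^{r-1}(k+qk^{-1}-ef).\]
This is the first equality in \eqref{Casimir}, and the second follows from \eqref{U}.
\end{proof}

\begin{notn}\label{V}
Let $\mathcal T$ be the set of $\tau\in\K^*$ such that $\tau^2=q^m$ for some $m\geq1$, and let $m(\tau)$ be the least such $m$. For $\tau\in\mathcal T$, the familiar highest weight $U$-module $V_\tau$ has basis $\xi_i$, $0\leq i<m(\tau)$, and
\[k\xi_i=\tau s^{-1}q^{-i}\xi_i,\quad f\xi_i=\xi_{i+1},\quad e\xi_i=c_i\xi_{i-1},\quad c_i=s(1-q^i)(\tau q^{-i}-\tau^{-1}),\]
where $\xi_{-1}=\xi_{m(\tau)}=0$. The relations hold because $c_0=c_{m(\tau)}=0$ and $c_{i+1}-c_i=(1-q)(\tau s^{-1}q^{-i}-\tau^{-1}sq^i)$. As $c_i\neq0$ for $0<i<m(\tau)$, the kernel of $e$ is $\K\xi_0$. So the $V_\tau$ are simple and pairwise non-isomorphic. By \eqref{Casimir}, $\omega$ acts on $V_\tau$ as $\tau+\tau^{-1}$. Let $M_\tau$ be the kernel of the composite
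\[C_n\hookrightarrow\A_{n-3}\otimes U\rightarrow\A_{n-3}\otimes\Endo_\K(V_\tau).\]
\end{notn}

\begin{theorem}\label{matrix}
For all $q\neq1$ and all $\tau\in\mathcal T$, $C_n/M_\tau\simeq\Mat_{m(\tau)}(\A_{n-3})$.
\end{theorem}
\begin{proof}
The second map in the composite is surjective by Burnside's Theorem. The image of $z_{n-2}$ is an invertible element of $1\otimes\Endo_\K(V_\tau)$, so its inverse is a polynomial in it. Hence $C_n$ and $C_n[z_{n-2}^{-1}]$ have the same image.
\end{proof}

\begin{theorem}\label{generic}
Suppose that $q$ is not a root of unity. Then $J\mapsto C_n\cap(\A_{n-3}\otimes J)$ is a product-preserving isomorphism from the lattice of ideals of $U$ to the lattice of ideals of $C_n$. The exceptional ideals $M_{m,\pm1}$ of \cite[4.8]{FJ} are the ideals $M_\tau$ with $\tau=\pm s^m$, and their factors are isomorphic to $\Mat_m(\A_{n-3})$.
\end{theorem}
\begin{proof}
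By \cite[3.13, 2.18(ii)]{FJ}, $\A_{n-3}$ is simple with centre $\K$. So the ideals of $S=\A_{n-3}\otimes U$ are those of the form $\A_{n-3}\otimes J$ \cite[9.6.9]{MR}. Write $z=z_{n-2}$. As $C_n$ is noetherian, $IS$ is an ideal of $S$ for each ideal $I$ of $C_n$, and each ideal of $S$ is generated by its intersection with $C_n$ \cite[2.1.16]{MR}. It follows that extension preserves products.

It remains to see that $I'=IS\cap C_n$ equals $I$. As $I'$ is finitely generated as a left ideal, $I'z^i\subseteq I$ for some $i$. By \cite[3.12]{FJ}, $z^i$ generates the unit ideal of $L_{n-1}$, so $I'=I'C_nz^iC_n=I'z^iC_n\subseteq I$.

For $\tau=\pm s^m$, the ideal $M_\tau$ is maximal by Theorem~\ref{matrix}. It contains $\Omega\mp(q^m+1)s^{r-m}$, and $M_{m,\pm1}$ is the only maximal ideal to do so \cite[4.8]{FJ}.
\end{proof}

\section{Centres at roots of unity}
In Sections 4, 5 and 6, $q$ has finite order $\ell\geq2$. Put $\ep=(-1)^{\ell-1}$, so that $\ep=q^{\ell(\ell-1)/2}=s^\ell$. The set $\mathcal T$ now consists of the roots of $\tau^{2\ell}=1$. We have $m(\pm1)=\ell$, and $m(\tau)+m(\tau^{-1})=\ell$ if $\tau\neq\pm1$.

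\begin{notn}
If $xy-qyx=1-q$ then $x^iy-q^iyx^i=(1-q^i)x^{i-1}$, and there is a symmetric formula for powers of $y$. So the elements $X_i=x_i^\ell$ are central in $L_n$ and in $C_n$. Each algebra is free of rank $\ell^n$ over the polynomial algebra $\Oo=\K[X_1,\dots,X_n]$. Define the continuants $Z_j\in\Oo$ by
\[Z_{-1}=0,\qquad Z_0=1,\qquad Z_j=Z_{j-1}X_j-Z_{j-2}\quad(1\leq j\leq n).\]
By induction, $Z_{j-1}$ and $Z_j$ generate the unit ideal of $\Oo$. For $C_n$, put
\[g_i=\begin{pmatrix}X_i&-1\\1&0\end{pmatrix},\qquad G=g_1g_2\cdots g_n=\begin{pmatrix}Z_n&-Z_{n-1}\\\theta(Z_{n-1})&-\theta(Z_{n-2})\end{pmatrix}.\]
The last equality is the classical matrix form of the recurrence. We shall also use the conjugate
\begin{equation}\label{N}
N=(N_{ij})=g_nGg_n^{-1}=\theta^{-1}(G)=\begin{pmatrix}\theta^{-1}(Z_n)&-\theta^{-1}(Z_{n-1})\\Z_{n-1}&-Z_{n-2}\end{pmatrix}.
\end{equation}
Let $T_\ell$ be the monic polynomial such that $T_\ell(t+t^{-1})=t^\ell+t^{-\ell}$.
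\end{notn}

\begin{lemma}\label{powers}
\begin{enumerate}
\item In $L_j$, $z_j^\ell=\ep^{\lfloor j/2\rfloor}Z_j$, and $t_j^\ell=Z_j/Z_{j-1}$.
\item In $C_n[z_{n-2}^{-1}]$, $k^\ell=\ep N_{22}$, $e^\ell=-N_{21}/N_{22}$ and $f^\ell=N_{12}$.
\item In $C_n$, $T_\ell(\omega)=\tr G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{t} and the $q$-binomial theorem, $X_j=t_j^\ell+t_{j-1}^{-\ell}$ for $j\geq2$. As $t_1=x_1$, induction gives $t_j^\ell=Z_j/Z_{j-1}$. In $z_j=z_{j-1}t_j$ the factors commute if $j$ is odd and $q$-commute if $j$ is even. So $z_j^\ell$ is $z_{j-1}^\ell t_j^\ell$ in the first case and $\ep z_{j-1}^\ell t_j^\ell$ in the second.

(2) We have $(-s^{1-r})^\ell=-\ep^r$, $z_{n-2}^\ell=\ep^{r-1}Z_{n-2}$ and $z_{n-1}^\ell=\ep^rZ_{n-1}$. Now use Theorem~\ref{tensor} and \eqref{N}.

(3) By \eqref{U} and \eqref{Casimir},
\[e^\ell f^\ell=\prod_{i=0}^{\ell-1}(q^{-i}k+q^{i+1}k^{-1}-s\omega)=\ep(k^\ell+k^{-\ell})-T_\ell(\omega).\]
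To check the second equality, which is an identity in commuting variables, put $\omega=t+t^{-1}$. Then $k+qk^{-1}-s\omega=k^{-1}(k-st)(k-st^{-1})$, and the product is $\ep k^{-\ell}(k^\ell-\ep t^\ell)(k^\ell-\ep t^{-\ell})$. By (2), and as $\det N=1$,
\[T_\ell(\omega)=N_{22}+(1+N_{12}N_{21})/N_{22}=N_{22}+N_{11}=\tr G.\qedhere\]
\end{proof}

For $U$, formulae of the kind in (3) are well known; see \cite{DK}. The generators in the next result were found for $n=3$, by the same use of leading terms, in \cite{BMMN}.

\begin{prop}\label{centre}
If $n$ is even then $Z(L_n)=\Oo$. If $n$ is odd then
\begin{align*}
Z(L_n)&=\Oo[z_n]\simeq\Oo[t]/(t^\ell-\ep^rZ_n),\\
Z(C_n)&=\Oo[\omega]\simeq\Oo[t]/(T_\ell(t)-\tr G).
\end{align*}
\end{prop}
\begin{proof}
Filter $R=L_n$ or $C_n$ by total degree. In the quantum affine space $\gr R$ the centre is spanned by monomials, and $x_1^{a_1}\cdots x_n^{a_n}$ is central if and only if
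\[\sum_{i<j}\ep_ia_i\equiv\sum_{i>j}\ep_ia_i\pmod\ell\qquad(1\leq j\leq n).\]
Subtracting consecutive congruences shows that all the $a_i$ have the same residue $a$. The congruence for $j=1$ then holds automatically if $n$ is odd, and says that $a\equiv0$ if $n$ is even. Both $z_n$ and $\Omega$ have leading form $x_1\cdots x_n$, and the leading form of a central element is central. By induction on degree, $Z(R)=\Oo$ if $n$ is even, and otherwise $Z(R)$ is free over $\Oo$ on the powers $0,\dots,\ell-1$ of $z_n$ or $\omega$. Lemma~\ref{powers} supplies the relation.
\end{proof}

\section{Prime spectrum of $L_n^q$}
\begin{notn}\label{fibres}
Let $R$ be $L_n$ or $C_n$, let $F$ be any field containing $\K$ and let $\chi\in F^n$. The \emph{fibre} $R(\chi)$ is $R\otimes_\Oo F$, where $X_i\mapsto\chi_i$. It has dimension $\ell^n$ over $F$. When $\chi$ is understood, we use the same symbols for elements and their images in $R(\chi)$. By Lemma~\ref{powers}, $z_j$ is invertible there if $Z_j\neq0$. For $j<n$, the fibre of $L_j$ at $(\chi_1,\dots,\chi_j)$ is a subalgebra of $R(\chi)$, which we denote by $L_j(\chi)$.

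If $\q\in\Spec\Oo$, $F$ is the quotient field of $\Oo/\q$ and $\chi_i=X_i+\q$, we call $R(\chi)$ the fibre at $\q$. By central localization, the prime ideals $P$ of $R$ with $P\cap\Oo=\q$ correspond bijectively to the prime ideals of this fibre. The Goldie quotient ring of $R/P$ is the corresponding simple factor of the fibre.

For $a,b\in F^*$, let $(a,b)$ be the class, in the Brauer group of $F$, of the symbol algebra generated by $x$ and $y$ with $x^\ell=a$, $y^\ell=b$ and $xy=qyx$. The group is written additively. The symbol is bimultiplicative and antisymmetric \cite[\S11]{Dr}, so it vanishes if either entry is an $\ell$th power, and in particular if either is in $\K^*$. We put $(a,b)=0$ when $ab=0$, and define
\[\beta_j(\chi)=\sum_{i=1}^{j}\bigl(Z_{i-1}(\chi),Z_i(\chi)\bigr).\]
\end{notn}

\begin{lemma}\label{scale}
Let $n$ be odd, $Z_n(\chi)\neq0$, $c\in F^*$ and $\chi'_i=c^{\ep_i}\chi_i$. Then $\beta_n(\chi')=\beta_n(\chi)$.
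\end{lemma}
\begin{proof}
Passing from $\chi$ to $\chi'$ multiplies $Z_j$ by $c$ for odd $j$ and fixes it for even $j$. Put $\gamma_j=(c,Z_j)$ for even $j<n$, and $\gamma_{n+1}=0$. Then $\beta_n(\chi')-\beta_n(\chi)$ is the sum of $\gamma_{j+1}-\gamma_{j-1}$ over those odd $j\leq n$ for which $Z_j\neq0$. If $Z_j=0$ then $j<n$ and $Z_{j+1}=-Z_{j-1}$, so $\gamma_{j+1}=\gamma_{j-1}$. We may therefore sum over all odd $j\leq n$, which gives $\gamma_{n+1}-\gamma_0=0$.
\end{proof}

\begin{lemma}\label{split}
A non-zero $F$-algebra generated by elements $x,y$ such that $yx-qxy=1-q$, $y^\ell=0$ and $x^\ell=c\in F$ is isomorphic to $\Mat_\ell(F)$.
\end{lemma}
\begin{proof}
The algebra defined by these relations has dimension at most $\ell^2$. It acts on $F[x]/(x^\ell-c)$ with $y\cdot x^i=(1-q^i)x^{i-1}$. Over any extension of $F$, every non-zero submodule contains $1$, so this module is absolutely simple. Burnside's Theorem completes the proof.
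\end{proof}

\begin{prop}\label{Lfibre}
Let $\chi\in F^n$. In each case below, $D$ is a central simple $F$-algebra.
\begin{enumerate}
\item If $n$ is odd then $L_n(\chi)\simeq D\otimes_FF[t]/(t^\ell-\ep^rZ_n)$, with $z_n\mapsto t$, where $D$ has degree $\ell^r$ and class $\beta_{n-1}(\chi)$.
\item If $n$ is odd and $Z_n\neq0$ then the image of $\A_{n-1}$ in $L_n(\chi)$ generates a central simple $F$-algebra of degree $\ell^r$ and class $\beta_n(\chi)$.
\item If $n$ is even and $Z_n\neq0$ then $L_n(\chi)$ is central simple of degree $\ell^r$ and class $\beta_n(\chi)$.
\item If $n$ is even and $Z_n=0$ then $L_n(\chi)\simeq D\otimes_FE$, where $D$ has degree $\ell^{r-1}$ and class $\beta_n(\chi)$, and $E$ is generated by $z_{n-1},z_n$ subject to $z_{n-1}z_n=qz_nz_{n-1}$, $z_{n-1}^\ell=\ep^{r-1}Z_{n-1}\neq0$ and $z_n^\ell=0$.
\end{enumerate}
\end{prop}
\begin{proof}
We first show that (1), for a given $n$ and all $\chi$, implies (2) for that $n$. The generators $x_iz_n^{-\ep_i}$ of $\A_{n-1}$ have $\ell$th powers $\chi_i'=c^{\ep_i}\chi_i$, where $c=z_n^{-\ell}\in F^*$, and $Z_n(\chi')=\ep^r$. The algebra in (2) is thus a non-zero factor of $L_n(\chi')/(z_n-1)L_n(\chi')$. By (1), the latter is central simple of degree $\ell^r$ and class $\beta_{n-1}(\chi')$. As $Z_n(\chi')\in\K^*$, this class is $\beta_n(\chi')$, which is $\beta_n(\chi)$ by Lemma~\ref{scale}.

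We prove the rest by induction, the cases $n=0,1$ being trivial. Let $n\geq2$. In each case we shall generate $L_n(\chi)$ by commuting homomorphic images of $F$-algebras whose dimensions have product $\ell^n$. It must then be their tensor product.

Suppose that $Z_{n-1}\neq0$, so that $x_n=z_{n-1}^{-1}(z_n+z_{n-2})$. If $n$ is odd then $L_n(\chi)$ is generated by $L_{n-1}(\chi)$ and the central element $z_n$, and (1) follows from (3) for $n-1$. If $n$ is even then, by \eqref{BA}, $L_n(\chi)$ is generated by the image of $\A_{n-2}$ together with $z_{n-1}$ and $z_n$. By \eqref{normal}, these two elements commute with $\A_{n-2}$ and satisfy $z_{n-1}z_n=qz_nz_{n-1}$. So (3) and (4) follow from (2) for $n-1$ and Lemma~\ref{powers}(1).

Now suppose that $Z_{n-1}=0$. Then $Z_n=-Z_{n-2}\neq0$, so (4) does not arise, and $\beta_n(\chi)=\beta_{n-1}(\chi)=\beta_{n-2}(\chi)$. Let $z=z_{n-2}$ and $y=z^{-1}z_{n-1}=t_{n-1}$. The fibre is generated by $L_{n-2}(\chi)$, $y$ and $x_n$. By Lemmas~\ref{t} and \ref{powers} and the defining relations,
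\[y^\ell=0,\quad yx_n-qx_ny=1-q,\quad ya=\sigma^{-\ep_n}(a)y,\quad x_na=\sigma^{\ep_n}(a)x_n\]
for $a\in B_{n-2}$.

If $n$ is even then $z$ has weight $0$, so it commutes with $y$ and $x_n$. By \eqref{normal}, $zy$ and $z^{-1}x_n$ commute with $L_{n-2}(\chi)$, and by Lemma~\ref{split} they generate $\Mat_\ell(F)$. So (3) follows from (3) for $n-2$.

If $n$ is odd then $y$ and $x_n$ generate $\Mat_\ell(F)$ and commute with $\A_{n-3}$. The element $z_n=z(yx_n-1)$ is central and invertible, so $z$ belongs to the subalgebra generated by $y$, $x_n$ and $z_n$. By \eqref{BA}, the fibre is generated by the image of $\A_{n-3}$, this matrix algebra and $z_n$. So (1) follows from (2) for $n-2$.
\end{proof}

We recall two facts about Azumaya algebras. Let $R$ be a prime affine $\K$-algebra that is a finite module over its centre. Then $R$ is Azumaya at a maximal ideal of $Z(R)$ if and only if that ideal annihilates a simple module of the largest possible dimension, which is the PI degree \cite[III.1.6]{BG}. In an Azumaya algebra, extension and contraction match the ideals with those of the centre \cite[13.7.9]{MR}, and the centre of a factor is the image of the centre.

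\begin{theorem}\label{specL}
Let $q$ have finite order $\ell\geq2$, let $n\geq1$ and let $L=L_n^q$. Then $L$ has PI degree $\ell^r$.
\begin{enumerate}
\item If $n$ is odd then $L$ is an Azumaya algebra. Its prime ideals are the ideals $\p L$, $\p\in\Spec Z(L)$. Each central character belongs to exactly one simple module, and this has dimension $\ell^r$.
\item If $n$ is even then the prime ideals of $L$ are the ideals $\p L$, where $\p\in\Spec\Oo$ and $Z_n\notin\p$, and the ideals $z_nL+\p L$, where $\p\in\Spec Z(L_{n-1})$ and $z_{n-1}\notin\p$. Over a point of $\K^n$ there is one simple module, of dimension $\ell^r$, if $Z_n\neq0$, and there are $\ell$, each of dimension $\ell^{r-1}$, if $Z_n=0$.
\item The Goldie quotient ring of a prime factor $L/P$ is central simple of degree $\ell^r$, unless $n$ is even and $z_n\in P$, when the degree is $\ell^{r-1}$. Its Brauer class is $\sum_{i=1}^n(Z_{i-1},Z_i)$, evaluated in its centre.
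\end{enumerate}
\end{theorem}
\begin{proof}
The statements on simple modules are Proposition~\ref{Lfibre} with $F=\K$, once we note that $z_n$ generates a nilpotent ideal of $E$ with commutative semisimple factor $F[z_{n-1}]$. The PI degree and the rest of (1) follow from the facts just recalled.

Let $n$ be even. If $Z_n\notin\p\in\Spec\Oo$ then the fibre at $\p$ is simple, so just one prime ideal lies over $\p$. As $L/\p L$ is free over $\Oo/\p$, it embeds in the fibre, so this prime ideal is $\p L$. Every other prime ideal contains $Z_n$, and hence the normal element $z_n$. Modulo $z_nL$ the element $z_{n-1}$ is invertible, because $Z_{n-1}$ and $Z_n$ are comaximal. As $L[z_{n-1}^{-1}]=B_{n-1}[z_n;\sigma^{-1}]$, we have $L/z_nL\simeq B_{n-1}$. By (1), this is Azumaya over $Z(L_{n-1})[z_{n-1}^{-1}]$, which proves (2).

For (3), take the simple factors of the fibres in Proposition~\ref{Lfibre}. When $n$ is odd, $Z_n$ is an $\ell$th power in the centre of such a factor, so $\beta_{n-1}$ and $\beta_n$ agree there.
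\end{proof}

In particular, for odd $p$, the algebra $\A_{p-1}$ is Azumaya. Its centre is generated by the $\ell$th powers of its generators $x_iz_p^{-\ep_i}$, and has Krull dimension $p-1$.

\section{Prime spectrum of $C_n^q$}
Here $n=2r+1\geq3$, $C=C_n^q$ and $\Zc=Z(C)$. For $\eta=\pm1$, let $\uu_\eta$ be the factor of $U$ by the ideal generated by $e^\ell$, $f^\ell$ and $k^\ell-\ep\eta$. It is spanned by $\ell^3$ monomials.

\begin{lemma}\label{scalar}
For $\chi\in F^n$, the matrix $G(\chi)$ is scalar if and only if $\theta^i(Z_{n-1})$ vanishes at $\chi$ for all $i$.
\end{lemma}
\begin{proof}
We have $\theta^i(G)=g_i^{-1}\theta^{i-1}(G)g_i$. Up to sign, the off-diagonal entries of these conjugates of $G$ are the $\theta^j(Z_{n-1})$. So the latter all vanish if $G(\chi)$ is scalar. Conversely, suppose that all the conjugates are diagonal at $\chi$, but not scalar. The eigenspaces of each are the two coordinate axes, so each $g_i$ permutes the axes, which forces $\chi_i=0$. Every $g_i$ then interchanges the axes and, as $n$ is odd, so does $G(\chi)$. This is a contradiction.
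\end{proof}

The next lemma is standard, but we need it for both parities of $\ell$.

\begin{lemma}\label{small}
The simple $\uu_\eta$-modules are the $\ell$ modules $V_\tau$ with $\tau^\ell=\eta$.
\end{lemma}
\begin{proof}
These are $\uu_\eta$-modules because $m(\tau)\leq\ell$ and $s^\ell=\ep$. Any simple module has an eigenvector $\xi$ for $k$ with $e\xi=0$. Write the eigenvalue as $\tau s^{-1}$, so that $\tau^\ell=\eta$. By induction, $ef^i\xi=c_if^{i-1}\xi$ with $c_i$ as in Notation~\ref{V}. The vectors $f^i\xi$ with $m(\tau)\leq i<\ell$ therefore span a submodule. It is proper, since $\tau s^{-1}$ is not an eigenvalue of $k$ on it, so it is zero. Thus the module is a factor of $V_\tau$.
\end{proof}

\begin{prop}\label{Cfibre}
Let $\chi\in F^n$.
\begin{enumerate}
\item If $G(\chi)$ is not scalar then $C(\chi)\simeq D\otimes_FF[t]/(T_\ell(t)-\tr G)$, with $\omega\mapsto t$, where $D$ is central simple of degree $\ell^r$. We can take $D$ to have class $\beta_{n-1}(\chi')$, for any cyclic shift $\chi'$ of $\chi$ with $Z_{n-1}(\chi')\neq0$.
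\item If $G(\chi)=\eta I$ then Theorem~\ref{tensor} induces an isomorphism $C(\chi)\simeq D\otimes\uu_\eta$, where $D$ is central simple over $F$ of degree $\ell^{r-1}$ and class $\beta_{n-2}(\chi)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The automorphism $\theta$ fixes $\omega$ and $\tr G$. By Lemma~\ref{scalar}, we may apply a power of it and assume that $Z_{n-1}\neq0$. Then $D=L_{n-1}(\chi)$ is as required, by Proposition~\ref{Lfibre}(3). By \eqref{Omega}, $D$ and $\omega$ generate $C(\chi)$. Now use Lemma~\ref{powers}(3) and compare dimensions.

(2) Here $N=\eta I$, so $Z_{n-2}=-\eta\neq0$. By Theorem~\ref{tensor}, the $F$-algebra $C(\chi)$ is generated by commuting images of $\A_{n-3}$ and $U$. The first generates an algebra $D$ as stated, by Proposition~\ref{Lfibre}(2). The second is a factor of $\uu_\eta$, by Lemma~\ref{powers}(2). So $D\otimes\uu_\eta$, which has dimension at most $\ell^{n-3}\ell^3$, maps onto $C(\chi)$, which has dimension $\ell^n$.
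\end{proof}

\begin{theorem}\label{specC}
Let $q$ have finite order $\ell\geq2$ and let $\p\in\Spec\Zc$. The prime ideals $P$ of $C_n^q$ with $P\cap\Zc=\p$ are as follows.
\begin{enumerate}
\item If $G$ is not scalar modulo $\p$ then there is exactly one, namely $C\cap\p C_\p$. The Goldie quotient ring of its factor is obtained from the algebra $D$ of Proposition~\ref{Cfibre}(1) by extending scalars to the quotient field of $\Zc/\p$. It has degree $\ell^r$.
\item Otherwise $G\equiv\tau^\ell I$ and $\omega\equiv\tau+\tau^{-1}$ modulo $\p$, for some $\tau\in\mathcal T$ that is unique up to inversion. The prime ideals over $\p$ are
\[\p C+M_\tau\qquad\text{and}\qquad\p C+M_{\tau^{-1}},\]
and these coincide if and only if $\tau=\pm1$. The factor by $\p C+M_\tau$ is an $m(\tau)\times m(\tau)$ matrix ring over a prime factor of $\A_{n-3}$. Its Goldie quotient ring is $\Mat_{m(\tau)}(D)$, with $D$ as in Proposition~\ref{Cfibre}(2), and has degree $m(\tau)\ell^{r-1}$.
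\end{enumerate}
In both cases $D$ is taken from the fibre at $\p\cap\Oo$.
\end{theorem}
\begin{proof}
Let $C(\chi)$ be the fibre at $\q=\p\cap\Oo$. By Proposition~\ref{centre}, the prime ideals of $\Zc$ over $\q$ correspond to those of $\Zc\otimes_\Oo F=F[t]/(T_\ell(t)-\tr G)$.

In case (1), Proposition~\ref{Cfibre} says that $C(\chi)=D\otimes_F(\Zc\otimes_\Oo F)$. Its prime ideals correspond to those of the second factor. The simple factor belonging to $\p$ is $C_\p/\p C_\p$, and (1) follows.

In case (2), $G(\chi)=\eta I$ with $\eta=\pm1$, because $\det G=1$. As $t^\ell+t^{-\ell}-2\eta=t^{-\ell}(t^\ell-\eta)^2$, the roots of $T_\ell-2\eta$ are the scalars $\tau+\tau^{-1}$ with $\tau^\ell=\eta$. So $\omega$ is congruent to one of these modulo $\p$, and this scalar determines $\p$ among the prime ideals over $\q$. By Proposition~\ref{Cfibre} and Lemma~\ref{small}, the prime ideals of $C$ over $\q$ are the $\ell$ distinct kernels $P_\tau$ of the maps $C\rightarrow D\otimes\Endo_\K(V_\tau)$, $\tau^\ell=\eta$. As $\omega$ acts on $V_\tau$ as $\tau+\tau^{-1}$, those over $\p$ are $P_\tau$ and $P_{\tau^{-1}}$.

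The map defining $P_\tau$ factors through $\A_{n-3}\otimes\Endo_\K(V_\tau)$, so $M_\tau\subseteq P_\tau$. By Theorems~\ref{matrix} and \ref{specL}, $C/M_\tau$ is Azumaya, with centre generated by the images of $X_iz_{n-2}^{-\ell\ep_i}$, $1\leq i\leq n-2$. The image of $z_{n-2}^\ell$ is in $\K^*$, so $\Oo$ maps onto this centre. Hence $P_\tau/M_\tau$ is generated by the image of $P_\tau\cap\Oo$, and $P_\tau=\q C+M_\tau=\p C+M_\tau$. The remaining statements follow from Theorem~\ref{matrix} and Notation~\ref{fibres}.
\end{proof}

\begin{cor}\label{Csimples}
The algebra $C_n^q$ has PI degree $\ell^r$. The singular points of its centre are those at which $G=\tau^\ell I$ and $\omega=\tau+\tau^{-1}$ for some $\tau\in\mathcal T\setminus\{\pm1\}$. Over such a point there are exactly two simple modules, of dimensions $m(\tau)\ell^{r-1}$ and $(\ell-m(\tau))\ell^{r-1}$. Over any other point there is exactly one, of dimension $\ell^r$. Thus the Azumaya locus is the smooth locus. The centre is normal.
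\end{cor}
\begin{proof}
The coefficient of $X_n$ in $\tr G$ is $Z_{n-1}$, so $\partial\tr G/\partial X_i=\theta^i(Z_{n-1})$. By Lemma~\ref{scalar}, these derivatives all vanish precisely where $G=\pm I$. At such a point of the hypersurface, $\omega=\tau+\tau^{-1}$ with $G=\tau^\ell I$. If $\tau\neq\pm1$ then
\[T_\ell'(\tau+\tau^{-1})=\ell(\tau^\ell-\tau^{-\ell})/(\tau-\tau^{-1})=0,\]
whereas $T_\ell'(\pm2)=\pm\ell^2$ is non-zero in $\K$. This identifies the singular points. The statements on modules are Theorem~\ref{specC} for maximal $\p$, and they give the PI degree and the Azumaya locus.

The singular locus lies in the union of the closed sets defined by the finitely many ideals $M_\tau\cap\Zc$. By the last paragraph of the proof of Theorem~\ref{specC}, $\Zc/(M_\tau\cap\Zc)\simeq Z(\A_{n-3})$, which has dimension $n-3$. So the hypersurface is normal, by Serre's criterion.
\end{proof}

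The next result determines the order, and hence the Zariski topology, on $\Spec C$. Its proof is the usual going-down argument over a normal centre.

\begin{cor}
Let $P,P'\in\Spec C$. Then $P\subseteq P'$ if and only if $P\cap\Zc\subseteq P'\cap\Zc$ and $P'$ contains every $M_\tau$ that $P$ contains.
\end{cor}
\begin{proof}
Necessity is clear, and so is sufficiency when $P=\p C+M_\tau$. Suppose that $P=C\cap\p C_\p$ is as in Theorem~\ref{specC}(1), that $\p\subseteq P'$ and that $c\in P$. As $\Zc$ is normal, the reduced characteristic polynomial of $c$ has coefficients in $\Zc$. By the Nullstellensatz, $G$ is non-scalar at some maximal ideal containing $\p$, so $C_\p$ is Azumaya. The polynomial therefore specializes to that of the image of $c$ in $C_\p/\p C_\p$, and this image is $0$. So the non-leading coefficients lie in $\p$, and $c^{\ell^r}\in\p C\subseteq P'$. Thus the image of $P$ is a nil ideal of the prime noetherian ring $C/P'$, and is zero.
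\end{proof}

\section{Arbitrary graphs when $q=\pm1$}
When $q=\pm1$, any connected graph can occur \cite[2.17]{FJ}. The algebras are then of classical types, and we record their spectra only to complete the list.

\begin{prop}
Let $R$ be a connected quantized Weyl algebra with relations $x_ix_j-qx_jx_i=r_{ij}$, $i<j$, where $q=\pm1$.
\begin{enumerate}
\item If $q=1$ then $\p\mapsto\p R$ is a bijection from $\Spec Z(R)$ to $\Spec R$.
\item Let $q=-1\neq1$, let $\q\in\Spec\K[x_1^2,\dots,x_n^2]$, let $F$ be its residue field and let $\chi_i\in F$ be the image of $x_i^2$. Diagonalize the form $\sum_i\chi_iy_i^2+\sum_{i<j}r_{ij}y_iy_j$ over $F$, with non-zero entries $a_1,\dots,a_d$. Two prime ideals of $R$ lie over $\q$ if $d$ is odd and $(-1)^{(d-1)/2}a_1\cdots a_d$ is a square in $F$. Otherwise there is exactly one.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Putting the alternating form $(r_{ij})$ into standard form shows that $R$ is a polynomial ring over a Weyl algebra. The Weyl algebra is simple with centre $\K$ in characteristic $0$, and is Azumaya in positive characteristic \cite{Rev}. Either way the result follows.

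(2) The $x_i^2$ are central, and the fibre at $\q$ is the Clifford algebra of the form. The radical of the form generates a nilpotent ideal, whose factor is the Clifford algebra of $\langle a_1,\dots,a_d\rangle$. This is central simple if $d$ is even. If $d$ is odd, it is the tensor product of a central simple algebra and $F[t]/(t^2-(-1)^{(d-1)/2}a_1\cdots a_d)$ \cite[V.2]{Lam}.
\end{proof}

\section{Automorphisms}
Theorems 5.1 and 5.2 of \cite{FJ} state that, for $q\neq\pm1$, every $\K$-automorphism of $C_n^q$ or $L_n^q$ permutes the generators up to scalars. Their proofs use the prime spectra for $q$ not a root of unity. We can now say when that hypothesis is needed. The degree argument in (2) below is the one used there, and is familiar from the discriminant method of \cite{CPWZ}.

\begin{theorem}
Let $q$ have finite order $\ell\geq3$.
\begin{enumerate}
\item Let $n\geq3$ be odd and let $h\in\K[X_1,\dots,X_{n-1}]$. Each of $L_n^q$ and $C_n^q$ has an automorphism that fixes $x_1,\dots,x_{n-1}$ and sends $x_n$ to $x_n+hz_{n-1}^{\ell-1}$. It is not affine unless $h=0$.
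\item If $n\geq2$ is even then every $\K$-automorphism of $L_n^q$ has the form $x_i\mapsto\nu^{\ep_i}x_i$, $\nu\in\K^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Each algebra has the form $L_{n-1}[x_n;\sigma,\delta]$. By \eqref{normal}, $b=hz_{n-1}^{\ell-1}$ satisfies $ba=\sigma^{1-\ell}(a)b=\sigma(a)b$ for $a\in L_{n-1}$. So $x_n\pm b$ satisfy the same relations with $L_{n-1}$ as $x_n$ does, and they define mutually inverse endomorphisms. If $h\neq0$ then $b$ has degree at least $4$.

(2) Let $\psi$ be an automorphism. The factor $L_n/z_nL_n\simeq B_{n-1}$ is an affine PI domain, hence semiprimitive. By Theorem~\ref{specL}, $z_nL_n$ is therefore the intersection of the annihilators of the simple modules of dimension $\ell^{r-1}$. As the units of $L_n$ are scalars, $\psi(z_n)\in\K^*z_n$.

Now $z_n$ is $x_1\cdots x_n$ plus a signed sum of products over proper subsequences, and $\gr L_n$ is a domain. So $\sum_i\deg\psi(x_i)=n$, and each $\psi(x_i)$ has degree $1$. The product of their leading forms is a scalar multiple of $x_1\cdots x_n$ in the $\Z^n$-graded domain $\gr L_n$, so each leading form is homogeneous for that grading. Thus $\psi(x_i)=\mu_ix_{\pi(i)}+\lambda_i$ for a permutation $\pi$ and scalars $\mu_i\neq0$ and $\lambda_i$.

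Apply $\psi$ to $x_ix_{i+1}-qx_{i+1}x_i=1-q$. The terms of degree $1$ give $\lambda_i=\lambda_{i+1}=0$. As $q^2\neq1$, the element $x_ax_b-qx_bx_a$ is a non-zero scalar only when $b=a+1$. Hence $\pi$ is the identity and $\mu_i\mu_{i+1}=1$ for all $i<n$.
\end{proof}

\begin{rmk}
We have not determined the full automorphism groups when $n$ is odd and $q$ is a root of unity.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{Bav} V. V. Bavula, \emph{The 3-cyclic quantum Weyl algebras, their prime spectra and a classification of simple modules ($q$ is not a root of unity)}, J. Noncommut. Geom. 18 (2024), 1041--1079.
\bibitem{BMMN} S. Bera, S. Mandal, S. Mukherjee and S. Nandy, \emph{Simple modules over 3-cyclic quantum Weyl algebra at roots of unity}, arXiv:2406.14375.
\bibitem{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on Algebraic Quantum Groups}, Birkh\"auser, 2002.
\bibitem{CPWZ} S. Ceken, J. H. Palmieri, Y.-H. Wang and J. J. Zhang, \emph{The discriminant controls automorphism groups of noncommutative algebras}, Adv. Math. 269 (2015), 551--584.
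\bibitem{DK} C. De Concini and V. G. Kac, \emph{Representations of quantum groups at roots of $1$}, Progr. Math. 92, Birkh\"auser, 1990, 471--506.
\bibitem{Dr} P. K. Draxl, \emph{Skew Fields}, Cambridge University Press, 1983.
\bibitem{FJ} C. D. Fish and D. A. Jordan, \emph{Connected quantized Weyl algebras and quantum cluster algebras}, J. Pure Appl. Algebra 222 (2018), 2374--2412; arXiv:1611.09721.
\bibitem{FJ2} C. D. Fish and D. A. Jordan, \emph{Prime spectra of ambiskew polynomial rings}, arXiv:1611.09730.
\bibitem{G} K. R. Goodearl, \emph{Prime ideals in skew polynomial rings and quantized Weyl algebras}, J. Algebra 150 (1992), 324--377.
\bibitem{ITW} T. Ito, P. Terwilliger and C.-W. Weng, \emph{The quantum algebra $U_q(sl_2)$ and its equitable presentation}, J. Algebra 298 (2006), 284--301.
\bibitem{KK} H. Karuo and J. Korinman, \emph{Classification of semi-weight representations of reduced stated skein algebras}, arXiv:2303.09433.
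\bibitem{Lam} T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Amer. Math. Soc., 2005.
\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, revised edition, Amer. Math. Soc., 2001.
\bibitem{MNTY} G. Muller, B. Nguyen, K. Trampel and M. Yakimov, \emph{Poisson geometry and Azumaya loci of cluster algebras}, arXiv:2209.11622.
\bibitem{Rev} P. Revoy, \emph{Alg\`ebres de Weyl en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. A 276 (1973), 225--228.
\end{thebibliography}

\end{document}
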